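\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Phylogenetic invariants for $\Z_3$: a short proof]
{Phylogenetic invariants for $\Z_3$:\\ a short proof of generation in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof that, for any tree, the ideal of phylogenetic invariants of the general group-based model with group $\Z_3$ is generated by quadrics and cubics. This was proved up to saturation by Donten-Bury, and then for the ideal itself by Micha\l{}ek, in both cases by a long analysis of configurations. Our argument is an induction on the number of leaves which keeps track of only three integers. It needs no computer calculations.
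\end{abstract}

\maketitle

\section{Introduction}

A tree $T$ and a finite abelian group $G$ determine a general group-based model of evolution, and with it a projective toric variety, see~\cite{SS, mateusz}. The equations of this variety are called phylogenetic invariants. Let $I$ be the ideal they form, and let $I'\subseteq I$ be generated by the invariants of degree at most $|G|$. Sturmfels and Sullivant conjectured in~\cite[Conj.~29]{SS} that $I=I'$, and proved it for $G\simeq\Z_2$. Micha\l{}ek and Ventura settled the case of $\Z_2\times\Z_2$ in~\cite{kimura}, and obtained in~\cite{tables} a degree bound depending only on~$G$.

For $G\simeq\Z_3$, Donten-Bury~\cite{DB} showed that $I$ and $I'$ define the same projective scheme. Her proof uses saturation to pass to flows with two or three nonzero entries, and then goes through the ways in which these can overlap. Later Micha\l{}ek~\cite[Thm~1.4]{Zp} proved that $I=I'$. He relies on computer calculations for claw trees with at most six leaves, and for larger ones he brings two chosen flows closer to each other through many cases. In~\cite[Sect.~4]{Zp} he asks for a significantly simpler approach. We know of no other proof of either result.

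This note gives one short argument which yields both.

\begin{thm}\label{theorem}
Let $G\simeq\Z_3$ and let $T$ be any tree. Then the ideal $I$ of phylogenetic invariants equals the ideal $I'$ generated by its elements of degree $2$ and~$3$. In particular, $I$ is the saturation of $I'$ with respect to the irrelevant ideal, and the two ideals define the same projective scheme.
\end{thm}

Several ingredients come from earlier work. Proposition~\ref{gluing}, on cutting a tree along an edge, is due to Sturmfels and Sullivant~\cite{SS, sull}, and the result for the claw tree with three leaves is also found in~\cite{SS}; we include proofs of both. Studying a claw tree by inserting an inner edge was proposed in~\cite{phylocomp}, and the corresponding induction, in which two leaves are merged, appears in~\cite[Sect.~3]{Zp}. The general strategy of connecting a projection of a fiber and lifting the moves is developed in~\cite{RS}. The new ingredient is Lemma~\ref{two_vectors}. It allows us to merge two fixed leaves whenever there are at least four, and it takes the place of the case analyses in~\cite{DB, Zp}.

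In section~\ref{section_background} we translate the theorem into combinatorics, reduce it to claw trees and describe the induction. Section~\ref{section_small} contains the base of the induction, and sections~\ref{section_equal} and~\ref{section_different} contain the inductive step.

\section{Background and outline of the proof}\label{section_background}

\subsection{Flows and phylogenetic invariants}
We write $\Z_3=\{0,1,2\}$ and orient the edges of $T$ in any way. A \emph{flow} $F$ assigns an element $F(e)\in\Z_3$ to every edge~$e$, so that at each inner vertex the incoming and the outgoing values have equal sums. In the standard Fourier coordinates (see~\cite{SS, mateusz}), the ideal $I$ is the kernel of the homomorphism
$$\mathbb{C}[x_F : F \hbox{ a flow}]\longrightarrow \mathbb{C}[y_{e,g} : e \hbox{ an edge},\ g\in\Z_3],\qquad x_F\longmapsto\prod_e y_{e,F(e)}.$$
Reversing an edge only renames the variables. On the \emph{claw tree} $K_{1,r}$, which has $r$ edges at a common vertex, we orient all edges outwards. Its flows are then the vectors in $\Z_3^r$ whose entries add up to~$0$.

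Two finite multisets of vectors in $\Z_3^k$ are \emph{compatible} if at every coordinate they have the same multiset of entries. This applies to flows, viewed as vectors indexed by edges. For a multiset $\cL$ of flows put $x_\cL=\prod_{F\in\cL}x_F$. The monomials $x_\cL$ and $x_\cR$ have the same image exactly when $\cL$ and $\cR$ are compatible. Hence $I$, being the kernel of a monomial map, is spanned by the binomials $x_\cL-x_\cR$ with $\cL$ and $\cR$ compatible.

\subsection{Moves and saturation}

\begin{defn}
A \emph{move} on a multiset of flows replaces at most three of them by a compatible multiset of flows. We write $\cL\sim\cR$ if a sequence of moves leads from $\cL$ to $\cR$; this is an equivalence relation. A tree is \emph{good} if $\cL\sim\cR$ for all compatible multisets $\cL$, $\cR$ of flows on it.
\end{defn}

A move changes $x_\cL$ by a multiple of a quadric or a cubic from $I$. Thus $\cL\sim\cR$ implies $x_\cL-x_\cR\in I'$, and so $I=I'$ for a good tree. Moreover, $I$ is prime and contains no variable, so it is saturated. Theorem~\ref{theorem} will therefore follow once we show that every tree is good.

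\subsection{Reduction to claw trees}

\begin{prop}\label{gluing}
Let an edge $e$ join two inner vertices of $T$. Let $T_1$ and $T_2$ be the two subtrees formed by $e$ and all the edges on one side of $e$. If $T_1$ and $T_2$ are good, then so is $T$.
\end{prop}

\begin{proof}
A flow on $T$ is a pair $(F_1,F_2)$ of flows on $T_1$ and $T_2$ with $F_1(e)=F_2(e)$. Let $\cL$ and $\cR$ be compatible, and let $\cL_i$ and $\cR_i$ be the multisets of their restrictions to $T_i$. These are compatible too, so $\cL_i\sim\cR_i$.

In a move on $\cL_1$ the old and the new flows have the same multiset of values at~$e$. Hence the new flows can be paired with the $T_2$-parts of the old ones. This lifts the move to a move on $\cL$ which does not change $\cL_2$. Lifting moves first from $T_1$ and then from $T_2$, we may assume that $\cL_1=\cR_1$ and $\cL_2=\cR_2$. Now $\cR$ is obtained from $\cL$ by permuting the $T_2$-parts among flows with the same value at $e$. Such a permutation is a product of transpositions of the same kind, and each of them is a move on two flows.
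\end{proof}

Both $T_1$ and $T_2$ have fewer edges than $T$, and a tree with no such edge $e$ is a claw tree. So it remains to prove that all $K_{1,r}$ are good.

\subsection{Plan of the induction}
We use induction on $r$. In the inductive step a multiset of flows is measured by the following three numbers.

\begin{notn}
The \emph{sum} of a vector in $\Z_3^k$ is the sum of its entries in $\Z_3$. For a multiset $\cA$ of vectors, $m_g(\cA)$ is the number of its elements with sum $g$.

The first two entries of a flow on $K_{1,r}$ form its \emph{head} and the other entries form its \emph{tail}. If the head has sum $g$, then the tail has sum $-g$. The \emph{profile} of a multiset $\cL$ of flows is the triple $(p_0(\cL),p_1(\cL),p_2(\cL))$, where $p_g(\cL)$ counts the flows whose head has sum~$g$.
\end{notn}

Compatible multisets with equal profiles remain compatible on a tree glued from $K_{1,3}$ and $K_{1,r-1}$, so Proposition~\ref{gluing} applies to them. This also lets us rearrange a multiset freely as long as its profile is kept. If the profiles differ, we use this freedom to prepare a move on two flows which brings the profiles closer.

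\section{At most three leaves}\label{section_small}

For $r\leq 2$ a flow is determined by its first entry, so compatible multisets are equal and $K_{1,r}$ is good.

\begin{lem}\label{tripod}
The tree $K_{1,3}$ is good.
\end{lem}

\begin{proof}
The nine flows split into three cosets $C(F)=\{F,F+\mathbf{1},F-\mathbf{1}\}$, where $\mathbf{1}=(1,1,1)$. Every coset has the entries $0,1,2$ at each coordinate, so replacing one coset by another is a move.

Let $\cL$ and $\cR$ be compatible, and let $D(F)$ be the multiplicity of $F$ in $\cL$ minus its multiplicity in $\cR$. Fix a flow $F$. For each $i=1,2,3$, the values of $D$ on the flows which agree with $F$ at the coordinate $i$ add up to zero. The flows $F\pm\mathbf{1}$ agree with $F$ nowhere, and each flow outside $C(F)$ agrees with $F$ exactly once. Adding the three equations, and using that all nine values of $D$ add up to zero, we get
$$3D(F)=-\sum_{F'\notin C(F)}D(F')=\sum_{F'\in C(F)}D(F').$$
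Hence $D$ is constant on cosets. If $\cL\neq\cR$, then $D$ is positive on some coset and negative on another. The first one is contained in $\cL$, and replacing it by the second decreases $\sum_F|D(F)|$. After finitely many such moves $\cL=\cR$.
\end{proof}

\section{At least four leaves, equal profiles}\label{section_equal}

From now on $r\geq 4$, and we assume that $K_{1,r-1}$ is good.

\begin{lem}\label{equal_profiles}
If compatible multisets $\cL$ and $\cR$ of flows on $K_{1,r}$ have equal profiles, then $\cL\sim\cR$.
\end{lem}

\begin{proof}
Split the inner vertex of $K_{1,r}$ into two vertices, the first carrying the leaves $1,2$ and the second carrying the others. Join them by an edge $e$ directed towards the first. The resulting tree $T^+$ is good by Proposition~\ref{gluing}, since its two parts are $K_{1,3}$ and $K_{1,r-1}$. A flow on $T^+$ is just a flow on $K_{1,r}$ with the sum of its head written on $e$. As the profiles are equal, $\cL$ and $\cR$ are compatible on $T^+$, so they are connected by moves on $T^+$. Forgetting $e$ turns these into moves on $K_{1,r}$.
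\end{proof}

\section{At least four leaves, different profiles}\label{section_different}

\subsection{Two different vectors with the same sum}
The next lemma will be applied once to heads and once to tails. It concerns arbitrary vectors and involves no moves.

\begin{lem}\label{two_vectors}
Let $\cA$ and $\cB$ be compatible multisets of vectors in $\Z_3^k$. Assume that $m_g(\cA)>m_g(\cB)$ for exactly one $g\in\Z_3$. Then for this $g$:
\begin{enumerate}
\item $m_g(\cA)\geq m_g(\cB)+2$;
\item some multiset compatible with $\cA$, and with the same numbers $m_0,m_1,m_2$ as~$\cA$, contains two different vectors with sum $g$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed, the multiset of sums of vectors in $\cB$ would arise from the one for $\cA$ by changing a single element. This is impossible, since the total of all entries is the same in $\cA$ and in $\cB$.

So $\cA$ has at least two vectors with sum $g$. To prove (2) we may assume that all its vectors with sum $g$ are equal to one vector $z$. Subtracting $z$ from every vector of $\cA$ and $\cB$ preserves compatibility and shifts all sums by $-g$. Thus we may assume that $g=0$ and that $\cA$ contains two copies of the zero vector. It is enough to turn one of them into a nonzero vector by redistributing entries within coordinates, without changing the sum of any vector. Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\Z_3^k$. There are two situations in which this can be done.

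\begin{itemize}
\item[(a)] \emph{Some $v\in\cA$ has a nonempty set of nonzero entries adding up to $0$.} We transfer these entries from $v$ to a zero vector.
\item[(b)] \emph{$\cA$ contains vectors $\varepsilon_a+\varepsilon_b$ and $2\varepsilon_c+2\varepsilon_d$ with $a\neq b$ and $c\neq d$.} We name the indices so that $a\neq c$, and replace
$$\varepsilon_a+\varepsilon_b,\quad 2\varepsilon_c+2\varepsilon_d,\quad 0\qquad\hbox{by}\qquad 2\varepsilon_d,\quad \varepsilon_b,\quad \varepsilon_a+2\varepsilon_c.$$
In both triples the sums are $2,1,0$.
\end{itemize}

Suppose that neither situation occurs. Since (a) fails, no vector of $\cA$ has both an entry $1$ and an entry $2$, or three equal nonzero entries. Since (b) fails, after negating all vectors of $\cA$ and $\cB$ if necessary, each vector of $\cA$ has one of the forms
$$0,\qquad \varepsilon_a,\qquad 2\varepsilon_a,\qquad \varepsilon_a+\varepsilon_b.$$
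Define the \emph{weight} of a vector by adding its entries as integers $0,1,2$. A vector with sum $h\in\{0,1,2\}$ has weight at least $h$, with equality for the four forms above. Compatible multisets have the same total weight, so
$$m_1(\cA)+2m_2(\cA)=\mathrm{weight}(\cA)=\mathrm{weight}(\cB)\geq m_1(\cB)+2m_2(\cB).$$
But $m_1(\cA)\leq m_1(\cB)$ and $m_2(\cA)\leq m_2(\cB)$ by assumption. At least one of these two inequalities is strict, because $|\cA|=|\cB|$ and $m_0(\cA)>m_0(\cB)$. This is a contradiction.
\end{proof}

\subsection{Bringing the profiles closer}

\begin{proof}[Proof of Theorem~\ref{theorem}]
Let $\cL$ and $\cR$ be compatible multisets of flows on $K_{1,r}$. We show that $\cL\sim\cR$ by induction on
$$\delta(\cL,\cR)=\sum_{h\in\Z_3}|p_h(\cL)-p_h(\cR)|.$$
The case $\delta=0$ is Lemma~\ref{equal_profiles}, so let $\delta>0$. The three differences $p_h(\cL)-p_h(\cR)$ add up to zero. Hence, after exchanging $\cL$ and $\cR$ if necessary, exactly one of them is positive, say the one for $h=g$.

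Apply Lemma~\ref{two_vectors} to the heads of $\cL$ and $\cR$, with the element $g$, and to their tails, with the element $-g$. We obtain a new multiset of heads containing $u\neq u'$ with sum $g$, and a new multiset of tails containing $v\neq v'$ with sum $-g$. For every $h$ there are still $p_h(\cL)$ heads with sum $h$ and $p_h(\cL)$ tails with sum $-h$. So we can pair them into a multiset $\cL'$ of flows which contains $(u,v)$ and $(u',v')$. It is compatible with $\cL$ and has the same profile, hence $\cL\sim\cL'$ by Lemma~\ref{equal_profiles}.

Now swap the entries of $u$ and $u'$ at one coordinate where they differ, and do the same for $v$ and $v'$. In some order, the two heads get the sums $g+1$ and $g-1$, and the two tails get the sums $-g-1$ and $-g+1$. So they can be paired into two flows. Replacing $(u,v)$ and $(u',v')$ by these flows is a move; call its result $\cL''$.

This move lowers $p_g$ by $2$ and raises $p_{g+1}$ and $p_{g-1}$ by $1$. The term of $\delta$ with $h=g$ drops by $2$, by Lemma~\ref{two_vectors}(1). At least one of the other two differences was negative, so its term drops by $1$, and the remaining term grows by at most $1$. Thus $\delta(\cL'',\cR)<\delta(\cL,\cR)$, and by induction $\cL\sim\cL'\sim\cL''\sim\cR$.

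Hence $K_{1,r}$ is good. By induction on $r$ all claw trees are good, and by Proposition~\ref{gluing} so are all trees.
\end{proof}

\begin{example}
We illustrate the last step on the first example of~\cite{DB}, a relation on $K_{1,5}$. With a bar separating heads from tails, it reads
\begin{align*}
\cL&=\{12|210,\ \ 01|212,\ \ 20|001,\ \ 00|000\},\\
\cR&=\{10|011,\ \ 20|202,\ \ 02|010,\ \ 01|200\}.
\end{align*}
The profiles are $(2,1,1)$ and $(0,2,2)$, so $g=0$. The flows $12|210$ and $00|000$ already have different heads and different tails. Swapping the first entries of their heads and the first entries of their tails gives $02|010$ and $10|200$. After this single move the profiles are equal, and Lemma~\ref{equal_profiles} reduces the relation to the trees $K_{1,3}$ and $K_{1,4}$.
\end{example}

\end{document}
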